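\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Infinitely many solitary waves]{Infinitely many solitary waves for coupled nonlinear Schr\"odinger systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearly coupled system
$$
-u''+u=u^3-\va v,\qquad -v''+v=v^3-\va u,\qquad u,v\in H^1(\R).
$$
For every $\va$ with $0<|\va|<1$ outside an explicit countable set, we prove that it has infinitely many solitary waves, whose energies tend to infinity. For $|\va|\ge1$ there is only one, up to sign. We obtain infinitely many solitary waves also for every attractive two-component cubic system, for all but countably many frequency ratios. No smallness or transversality is assumed. Finally, for small $\va>0$, we show that alternating segregated solutions with $\ell\ge2$ positive bumps in each component, at distances of order $|\ln\va|$, exist if and only if $\ell\ne4$.
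\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-u''+u=u^3-\va v,\quad&x\in\R,\\[1mm]
-v''+v=v^3-\va u,&x\in\R,
\end{array}\right.\qquad u,v\in H^1(\R),
\end{equation}
where $\va\in\R$. It describes stationary pulses in a dual-core optical fiber. In that model $x$ is the retarded time, so the line is the natural domain. We call a nonzero solution a \emph{solitary wave}, and we always identify solutions which differ by a translation.

Akhmediev and Ankiewicz \cite{AA} found numerically that \eqref{eq} has solitary waves besides the obvious ones with $u=\pm v$. For small $|\va|$, Ambrosetti and Colorado \cite{AC} constructed a solution with three bumps. In dimensions two and three, and again for small $|\va|$, Ambrosetti, Colorado and Ruiz \cite{ACR} placed bumps at the vertices of regular polytopes. Lin and Peng \cite{LP} proved that in $\R^3$, for any $\ell\ge2$ and $0<\va<\va_0(\ell)$, there is a segregated solution with $\ell$ positive bumps in each component. They expected this to fail in dimension one. The basic question left by these works is how many solitary waves \eqref{eq} has for a \emph{given} coupling.

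The same question arises for the cubic system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-u_1''+\mu_1^2u_1=a_1u_1^3+\beta u_2^2u_1,\\[1mm]
-u_2''+\mu_2^2u_2=a_2u_2^3+\beta u_1^2u_2,
\end{array}\right.\qquad u_1,u_2\in H^1(\R),
\end{equation}
with $\mu_i,a_i,\beta>0$. For $|\va|<1$, the substitution $u=u_1+u_2$, $v=u_1-u_2$ turns \eqref{eq} into \eqref{sys} with
\begin{equation}\label{subst}
\mu_1^2=1+\va,\qquad\mu_2^2=1-\va,\qquad a_1=a_2=1,\qquad\beta=3.
\end{equation}
In the integrable case $a_1=a_2=\beta$ all solutions of \eqref{sys} are known \cite{FGL,GLW}. For other coefficients, many families of multi-hump waves have been found by numerical and asymptotic methods \cite{CY,Y1,Y2}.

The difficulty is specific to the line. In higher dimensions, radial compactness and minimax theory give infinitely many solutions. On the line there is no such compactness, and the scalar equation has just one solution up to sign. A solitary wave is an orbit homoclinic to a saddle with real eigenvalues, and for such a saddle one transverse homoclinic orbit need not produce others. Ambrosetti and Coti Zelati \cite{ACZ} obtained two homoclinic orbits under a pinching condition. Berti and Bolle \cite{BB} obtained infinitely many from two nondegenerate ones satisfying suitable geometric conditions, and applied this to a perturbation of an uncoupled system. Turaev \cite{T} and Bakrani, Lamb and Turaev \cite{BLT} obtained infinitely many near a transverse super-homoclinic orbit, whose existence is assumed. We know of no earlier proof of infinite multiplicity for \eqref{eq} with a coupling that is not small.

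We first fix some notation. Let $U(x)=\sqrt2\sech x$. The energy of a solution $u=(u_1,u_2)$ of \eqref{sys} is
$$
J(u)=\int_\R\Bigl(\frac12\sum_{i=1}^2\bigl((u_i')^2+\mu_i^2u_i^2\bigr)-\frac14\bigl(a_1u_1^4+a_2u_2^4+2\beta u_1^2u_2^2\bigr)\Bigr).
$$
Under \eqref{subst}, the usual energy of \eqref{eq} is $2J$. Throughout, $\{i,j\}=\{1,2\}$ when these indices label components. Put $\kappa_i=\mu_j/\mu_i$, and define $\sigma_i>0$ by $\sigma_i(\sigma_i+1)=2\beta/a_i$. We shall use the condition
\begin{equation}\label{N}
\mu_1/\mu_2\notin\Q,\qquad \kappa_i\pm\sigma_i\notin\Z\quad(i=1,2).
\end{equation}
For given $a_1,a_2,\beta$, it excludes only countably many values of $\mu_1/\mu_2$.

Our main results are the following two theorems.

\begin{theorem}\label{main}
{\rm(i)} Let $0<|\va|<1$, and suppose that $\sqrt{(1+\va)/(1-\va)}$ is irrational. Then \eqref{eq} has infinitely many solitary waves. Only finitely many of them have energy below any given level.

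{\rm(ii)} If $|\va|\ge1$, the only solitary waves are $u=\sgn(\va)\,v=\pm\sqrt{1+|\va|}\,U(\sqrt{1+|\va|}\,x)$.
\end{theorem}

\begin{theorem}\label{main2}
If \eqref{N} holds, then \eqref{sys} has infinitely many solitary waves. Suppose in addition that $\sigma_1,\sigma_2$ are not both integers, or that $a_1=a_2=\beta/3$. Then only finitely many solitary waves have energy below any given level, and the number of zeros of $u_1u_2$ is unbounded among the waves with two nonzero components.
\end{theorem}

We also decide when the segregated solutions of \cite{LP} have a counterpart on the line. Given $x_1<\dots<x_{2\ell}$, write
$$
d(u,v)=\Bigl\|u-\sum_{m=1}^\ell U(\cdot-x_{2m-1})\Bigr\|_{L^\infty}+\Bigl\|v-\sum_{m=1}^\ell U(\cdot-x_{2m})\Bigr\|_{L^\infty}.
$$

\begin{theorem}\label{main3}
{\rm(i)} There are $\va_0,C>0$ such that, for every $\va\in(0,\va_0)$ and every integer $\ell\ge2$ with $\ell\neq4$, system \eqref{eq} has a solution with
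$$
d(u,v)\le C\va|\ln\va|,\qquad \tfrac12|\ln\va|\le x_{m+1}-x_m\le3|\ln\va|.
$$

{\rm(ii)} Let $\ell=4$ and $K>1$. There is no sequence of solutions with $\va\to0^+$, $d(u,v)\to0$ and $K^{-1}|\ln\va|\le x_{m+1}-x_m\le K|\ln\va|$ for all $m$.
\end{theorem}

\begin{remark}
We prove more than infinite multiplicity. The orbits leaving the origin form a one-parameter family, and under \eqref{N} there is a third solitary wave between any two in this family (Proposition~\ref{between}).
\end{remark}

\begin{remark}
Since $\va_0$ does not depend on $\ell$, Theorem~\ref{main3} gives infinitely many solitary waves for all small $|\va|$, with no exception (replace $v$ by $-v$ if $\va<0$). We do not know whether the countably many other values excluded in Theorem~\ref{main} are true exceptions.
\end{remark}

\begin{remark}
For more general nonlinearities, some condition on the frequencies is needed. Let $z=u_1+\mathrm iu_2$, $w=z^2$ and $G=|z|^2\bigl(c_1(\operatorname{Re}w)^2+c_2(\operatorname{Im}w)^2\bigr)$ with $c_1,c_2>0$. On the zero energy level of $z''=z-\frac12\nabla G$, the curve $w$ is, after a change of time, an orbit of the harmonic oscillator with frequencies $\sqrt{c_1},\sqrt{c_2}$. If their ratio is irrational, $w$ can leave $0$ and return only along a coordinate axis. So this system, in which $\mu_1=\mu_2$, has exactly eight solitary waves.
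\end{remark}

Theorem~\ref{main2} is proved by contradiction. Take an interval of orbits leaving the origin which is bounded by two solitary waves and contains no other. Because the coupling is attractive, each orbit in the interval has infinitely many zeros. The $n$-th zero traces an arc across one of two fixed disks, and these arcs are pairwise disjoint. Near the ends of the interval the orbits break into long sequences of scalar solitons. We show that the order of the solitons is governed by a truncated irrational rotation. This implies that the areas cut off by the arcs take only finitely many values, which is impossible for infinitely many disjoint arcs.

Two ingredients are classical. The use of area to force homoclinic intersections goes back to Poincar\'e (see \cite{O} for surface maps), and the expression of such areas as differences of actions appears in \cite{MMP}. The new points are the uniform bound of Lemma~\ref{bound} and the description of the soliton sequences in Lemma~\ref{step}. Theorem~\ref{main3} is proved by matching tails, in the spirit of \cite{AC,BB,Y2}.

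Section~2 contains the a priori bound and the coordinates near the saddle. Theorems~\ref{main} and \ref{main2} are proved in Section~3, and Theorem~\ref{main3} in Section~4. Two expansions are postponed to the appendix.

\section{The zero energy level}

In Sections 2 and 3 we regard \eqref{sys} as a flow in $\R^4$ and assume \eqref{N}. Set
$$
E_i=(u_i')^2-\mu_i^2u_i^2+\frac{a_i}2u_i^4,\qquad H=E_1+E_2+\beta u_1^2u_2^2 .
$$
Then
\begin{equation}\label{Ei}
E_i'=-\beta u_j^2\,(u_i^2)',
\end{equation}
and $H$ is constant. Solitary waves lie in $\mathcal M=\{H=0\}$. This set is compact, and the origin is its only equilibrium. We call $\int|u'|^2$ the \emph{action}. The energy of a solitary wave equals its action on $\R$. A solution in $\mathcal M$ with finite action on a half-line tends to the origin, since $u'$ and then $u''$ tend to zero.

By a \emph{zero} of $u$ we mean a zero of $u_1u_2$. If neither component vanishes identically, all zeros are simple, because $u_1=u_2=0$ implies $u'=0$ on $\mathcal M$.

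Let $\Gamma_i$ be the scalar wave $u_i=\mu_i\sqrt{2/a_i}\sech(\mu_ix)$, $u_j=0$, and let $A_i$ be its action. Its orbit bounds the open topological disk
$$
D_i=\Bigl\{(y,y'):\ y>0,\ (y')^2-\mu_i^2y^2+\frac{a_i}2y^4<0\Bigr\},
$$
of area $A_i$. At a simple zero of $u_j$ we have $E_i=-(u_j')^2<0$. Hence $(|u_i|,|u_i|')\in D_i$ there, and this point determines $(u,u')$ up to the signs of the two components.

\begin{lemma}\label{bound}
There is $C_0$ such that every solution in $\mathcal M$ has action at most $C_0$ on every interval $\mathcal I$ on which $u_1u_2\ne0$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal I$ is compact and that $u_1,u_2>0$ on it. All constants depend only on the coefficients. Let $Z_i=\{x\in\mathcal I:u_i'=0,\ u_i''\ge0\}$, and let $\hat Z_i$ be its convex hull. On $Z_i$ we have $a_iu_i^2+\beta u_j^2\le\mu_i^2$, so $H=0$ gives
\begin{equation}\label{min}
E_j=u_i^2\Bigl(\mu_i^2-\frac{a_i}2u_i^2-\beta u_j^2\Bigr)\ge\frac{a_i}2u_i^4>0,\qquad E_i<0\qquad\text{on }Z_i.
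\end{equation}
On an open interval which misses $Z_i$, the function $u_i$ has at most one critical point, and this is a maximum. By \eqref{Ei}, $E_i$ does not exceed the larger of its end values on such an interval. Therefore $E_i<0$ on $\hat Z_i$. By \eqref{min}, $\hat Z_i$ misses $Z_j$, and so $\hat Z_1\cap\hat Z_2=\emptyset$. It follows that $\mathcal I$ splits into at most four intervals, on each of which one component is monotone.

An interval on which $u_i$ is monotone contributes at most $C$ to $\int(u_i')^2$. After relabelling and reversing $x$, we may thus assume that $u_1$ is nondecreasing on $\mathcal I$ and that $\mathcal I=\hat Z_2=[x_0,x_1]$. It remains to bound $\int(u_2')^2$. By \eqref{Ei} and \eqref{min},
$$
0<E_1\le e:=E_1(x_0),\qquad E_2<0\qquad\text{on }\mathcal I.
$$
Since $E_1>0$, we have $u_1'\ge\mu_1u_1/2$ as long as $a_1u_1^2\le\frac32\mu_1^2$. Afterwards $u_1''\le-c<0$, which can last only a bounded time. So for each fixed $r>0$ the set $\{u_1\ge r\}$ has bounded length. Moreover, $u_1+|u_1'|\ge c\sqrt e$ at $x_0$ and $|u_1''|\le Cu_1$. By monotonicity, $u_1(x_0+1)\ge c\sqrt e$ if $x_0+1\in\mathcal I$. Consequently
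\begin{equation}\label{len}
|\mathcal I|\le C(1+|\ln e|).
\end{equation}
This proves the lemma unless $e$ is small.

Let $e$ be small, and discard the interval of bounded length on which $\beta u_1^2\ge\mu_2^2/2$. In the remaining interval, $u_2^4\le2e/a_2$ on $Z_2$ by \eqref{min}, so the points of $Z_2$ are nondegenerate minima. At the maxima of $u_2$ we have $a_2u_2^2\ge\mu_2^2/2$. Since $E_2<0$, we also have $|u_2'|\le\mu_2u_2$. Consecutive critical points of $u_2$ are therefore at distance at least $c|\ln e|$. By \eqref{len} their number is bounded, and the lemma follows.
\end{proof}

The local unstable manifold of the origin is an analytic graph over the $u$-plane. On it, $u_i'=(\mu_i+o(1))u_i$ by symmetry. Fix a small $r>0$. For $\theta\in[0,\pi/2]$, let $u^\theta$ be the solution on this graph with $u^\theta(0)=r(\cos\theta,\sin\theta)$, and put
$$
\Theta=\{\theta\in[0,\pi/2]:\ u^\theta\text{ is a solitary wave}\}.
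$$
Up to the signs of its components, every solitary wave is $u^\theta$ for exactly one $\theta\in\Theta$. The values $0,\pi/2\in\Theta$ correspond to $\Gamma_1,\Gamma_2$. For $0<\theta<\pi/2$ there is no zero in $(-\infty,0]$. By Lemma~\ref{bound}, $u^\theta$ has infinitely many zeros whenever $\theta\notin\Theta$.

The function $S(\theta,x)=\int_{-\infty}^x|(u^\theta)'|^2$ satisfies
\begin{equation}\label{dS}
dS=u_1'\,du_1+u_2'\,du_2,\qquad u=u^\theta(x).
\end{equation}
Indeed, $\partial_\theta H=0$ gives $\partial_x(u'\cdot\partial_\theta u)=\partial_\theta|u'|^2$, and $u'\cdot\partial_\theta u\to0$ as $x\to-\infty$.

Next we use the Hamiltonian version of Sternberg's theorem \cite[Theorem 0.1]{R}; see also \cite{BLW}. It states that a $C^\infty$ Hamiltonian near an equilibrium with real eigenvalues $\pm\mu_1,\pm\mu_2$, where $\mu_1/\mu_2\notin\Q$, is a function of $\xi_1\eta_1$ and $\xi_2\eta_2$ in suitable $C^\infty$ canonical coordinates. The coordinates can be chosen to respect a compact group of linear canonical symmetries \cite{BK}. (For our finite group it suffices to average the solutions of the homological equations in \cite{R}.) After a linear rescaling, we obtain the following.

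\begin{proposition}\label{nf}
There are $C^\infty$ coordinates $(\xi_1,\eta_1,\xi_2,\eta_2)$ near the origin in which $u_i\mapsto-u_i$ acts as $(\xi_i,\eta_i)\mapsto-(\xi_i,\eta_i)$, and such that, with $I_i=\xi_i\eta_i$,
$$
\xi_i'=\nu_i\xi_i,\qquad\eta_i'=-\nu_i\eta_i,\qquad u_i=\phi_i\xi_i+\psi_i\eta_i.
$$
Here $\nu_i=\mu_i+O(|I|)$ and $H=-4\mu_1^2I_1-4\mu_2^2I_2+O(|I|^2)$ are functions of $I=(I_1,I_2)$, and $\phi_i,\psi_i$ are smooth functions equal to $1$ at the origin.
\end{proposition}

On $\mathcal M$, the constants $I_1$ and $I_2$ are thus comparable in size and have opposite signs, unless both vanish. Fix a box $B=\{|\xi_i|,|\eta_i|\le b,\ i=1,2\}$, so small that $\phi_i,\psi_i>0$ and $a_iu_i^2+\beta u_j^2<\mu_i^2$ in $B$. Then a nontrivial component has at most one zero while the orbit stays in $B$. We take $r$ small compared with $b$.

The wave $\Gamma_i$ leaves $B$ along the $\xi_i$-axis and returns along the $\eta_i$-axis. Near it, the sections $\mathcal M\cap\{\xi_i=b\}$ and $\mathcal M\cap\{\eta_i=b\}$ are both parametrized by $(\xi_j,\eta_j)$. The flow between them defines a smooth odd map $P_i:(\xi,\eta)\mapsto(\bar\xi,\bar\eta)$, and $-\Gamma_i$ gives the same map. By the mean value theorem, as $(\xi,\eta)\to0$,
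\begin{equation}\label{P}
\bar\xi=(\alpha_i^++o(1))\,\xi+f_i^-(\eta),\qquad
\bar\eta=(\alpha_i^-+o(1))\,\eta+f_i^+(\xi).
\end{equation}
Here $f_i^+(\xi)=\bar\eta(\xi,0)$, $f_i^-(\eta)=\bar\xi(0,\eta)$, and $\alpha_i^\pm$ are the diagonal entries of $DP_i(0)$. Let $k_i^\pm\in\{1,3,5,\dots,\infty\}$ be the order of vanishing of $f_i^\pm$ at $0$. The next lemma is proved in the appendix.

\begin{lemma}\label{coef}
{\rm(a)} $\alpha_i^\pm\ne0$. \ {\rm(b)} If $\sigma_i\notin\Z$, then $k_i^\pm=1$. \ {\rm(c)} If $a_1=a_2=\beta/3$, then $k_1^+,k_2^+\le3$.
\end{lemma}

In particular, each of the additional hypotheses in Theorem~\ref{main2} implies
\begin{equation}\label{F}
\min\{k_1^+,k_2^-\}<\infty,\qquad\min\{k_2^+,k_1^-\}<\infty.
\end{equation}

Finally, consider the equation for $u_j$ linearized along $\Gamma_i$. Let $w_+$ and $w_-$ be its solutions which correspond to the directions $\partial_{\xi_j}$ and $\partial_{\eta_j}$ at the exit from $B$. Up to positive factors they do not depend on $b$, and they have finitely many zeros. We take $b$ so small that $w_\pm\ne0$ while $\Gamma_i$ is in $B$.

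\section{Solitary waves for arbitrary coupling}

Theorem~\ref{main2} will follow from two propositions.

\begin{proposition}\label{between}
If $\theta_-<\theta_+$ belong to $\Theta$, then $\Theta\cap(\theta_-,\theta_+)\ne\emptyset$.
\end{proposition}

\begin{proposition}\label{finite}
If \eqref{F} holds, then $\Theta_E=\{\theta\in\Theta:J(u^\theta)\le E\}$ is finite for every $E$.
\end{proposition}

We first describe $u^\theta$ as $\theta\to\theta_*\in\Theta$, $\theta\ne\theta_*$. The limit may be taken along a sequence or from one side, and all asymptotic statements refer to it. A \emph{passage} is a maximal piece of an orbit contained in $B$. A \emph{bump of type $i$} is a piece which leads from one passage to the next and converges to the corresponding piece of $\pm\Gamma_i$.

For a passage with $I_1\ne0$, put $\lambda=-\ln|I_1|$. We say that it has \emph{state} $\omega$ if
$$
\lambda\to\infty\qquad\text{and}\qquad\frac1\lambda\Bigl(\frac{\ln|\xi_2|}{\mu_2}-\frac{\ln|\xi_1|}{\mu_1}\Bigr)\to\omega .
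$$
The passage lasts a time $O(\lambda)$ and $\nu_i=\mu_i+O(e^{-\lambda})$. So it does not matter at which of its points the quotient is evaluated. Let
$$
\Omega=\Bigl\{\frac{r_1}{\mu_1}-\frac{r_2}{\mu_2}:\ r_1,r_2\in\Q,\ r_1,r_2>0\Bigr\}.
$$
By \eqref{N}, both $\mu_1\omega$ and $\mu_2\omega$ are irrational for every $\omega\in\Omega$. This rules out all cancellations in \eqref{P}.

\begin{lemma}\label{step}
Suppose that a passage has state $\omega\in\Omega$. Let $(i,j)=(2,1)$ if $\omega>0$, and $(i,j)=(1,2)$ if $\omega<0$. Put
$$
\varphi=\mu_j|\omega|,\qquad
\hat\varphi=\max\Bigl\{\frac1{1+k_i^+},\ \min\Bigl\{\varphi,\ 1-\frac1{1+k_i^-}\Bigr\}\Bigr\},
$$
where $1/\infty=0$. Then $0<\varphi<1$, the passage is followed by a bump of type $i$, and the next passage has the state
\begin{equation}\label{next}
\hat\omega=\sgn(\omega)\Bigl(\frac{\hat\varphi}{\mu_j}-\frac1{\mu_i}\Bigr)\in\Omega .
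\end{equation}
Moreover, for $\theta$ close to $\theta_*$, the state $\omega$ and the sign of $I_1$ determine the sign of $I_1$ in the next passage, the number of zeros in the bump, and the number of zeros in the next passage.
\end{lemma}

\begin{proof}
By the definition of the state, the orbit leaves $B$ through $|\xi_i|=b$, and at the exit
$$
|\xi_j|=e^{-(\varphi+o(1))\lambda},\qquad|\eta_j|=e^{-(1-\varphi+o(1))\lambda}.
$$
Thus $\varphi\le1$. As $\varphi$ is irrational, $0<\varphi<1$. Hence $(\xi_j,\eta_j)\to0$ and a bump of type $i$ follows.

Again by irrationality, $\varphi\ne k_i^-(1-\varphi)$ and $1-\varphi\ne k_i^+\varphi$. Since $\alpha_i^\pm\ne0$, in each formula of \eqref{P} one term is infinitely larger than the other, and $\varphi$ decides which. Therefore
$$
-\frac{\ln|\bar\xi|}\lambda\to\min\{\varphi,\ k_i^-(1-\varphi)\},\qquad
-\frac{\ln|\bar\eta|}\lambda\to\min\{1-\varphi,\ k_i^+\varphi\}.
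$$
Let $\bar\lambda$ be the value of $\lambda$ in the next passage, so that $\bar\lambda=-\ln|\bar\xi\bar\eta|+O(1)$. The last display gives $\bar\lambda\to\infty$ and $-\ln|\bar\xi|/\bar\lambda\to\hat\varphi$. At the entry $|\eta_i|=b$, whence $-\ln|\xi_i|=\bar\lambda+O(1)$. This proves the formula for $\hat\omega$. If $\hat\varphi=\varphi$, then $\hat\omega$ equals $\omega-1/\mu_2$ or $\omega+1/\mu_1$. Otherwise $\hat\varphi$ is a positive rational number. In both cases $\hat\omega\in\Omega$.

Up to the symmetries $u_m\mapsto-u_m$, the sign of $I_1$ determines the signs of all four coordinates at the exit. By \eqref{P} it then determines the signs of all four coordinates throughout the next passage.

Since $\varphi\ne1/2$, one of $\xi_j,\eta_j$ is infinitely larger than the other at the exit, and $\varphi$ decides which. Divided by this coordinate, $u_j$ converges in $C^1$ along the bump to a positive multiple of $w_+$ or $w_-$. By the choice of $b$, this determines the number of zeros of $u_j$ in the bump and the sign of $u_j$ at its end. The component $u_i$ has no zero in the bump.

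At the end of the next passage, the sign of each component is that of its larger coordinate, and $\hat\omega$ decides which coordinate this is. In that passage a component has one zero if it changes sign and none otherwise. This proves the last assertion.
\end{proof}

\begin{lemma}\label{start}
{\rm(a)} Let $0<\theta_*<\pi/2$, and fix $X$ such that $u^{\theta_*}$ stays in the interior of $B$ for $x\ge X$. If $u^\theta$ is not on the local stable manifold $\{\xi_1=\xi_2=0\}$ at time $X$, then the passage containing $X$ has state $1/\mu_1-1/\mu_2\in\Omega$.

{\rm(b)} Let $\theta_*\in\{0,\pi/2\}$. Assume that $\theta\notin\Theta$, or that \eqref{F} holds. Then the passage after the first or the second bump has a state in $\Omega$.
\end{lemma}

\begin{proof}
(a) At time $X$ we have $\xi_1,\xi_2\to0$. The limits of $\eta_1,\eta_2$ are nonzero, because neither component of $u^{\theta_*}$ vanishes identically. So $I_1\ne0$ and $-\ln|\xi_i|=\lambda+O(1)$ for $i=1,2$.

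(b) Let $\theta_*=0$; the other case is symmetric. At the first exit, $\eta_2=0$ and $\xi_2=\zeta\to0^+$. After the first bump, $\xi_2\sim\alpha_1^+\zeta$ and $\eta_2=f_1^+(\zeta)$. If $k_1^+<\infty$, the state is $1/\mu_1-1/((1+k_1^+)\mu_2)$.

If $k_1^+=\infty$, then $I$ and $\xi_1$ are $O(\zeta^N)$ for every $N$. The orbit leaves $B$ through $|\xi_2|=b$ after a time $\mu_2^{-1}|\ln\zeta|+O(1)$. At that moment $|\eta_1|$ is comparable to $\zeta^{\mu_1/\mu_2}$, and $\xi_1=O(|\eta_1|^N)$ for every $N$. A bump of type $2$ follows, after which
$$
\bar\eta\sim\alpha_2^-\eta_1,\qquad\bar\xi=f_2^-(\eta_1)+O(|\eta_1|^N).
$$
If $k_2^-<\infty$, the state is $k_2^-/((1+k_2^-)\mu_1)-1/\mu_2$. If $k_2^-=\infty$, then \eqref{F} fails, so $\theta\notin\Theta$. Hence $\bar\xi\ne0$, since otherwise $\xi_1=\xi_2=0$. The state is then $1/\mu_1-1/\mu_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{between}]
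Suppose that $\mathcal I=(\theta_-,\theta_+)$ contains no point of $\Theta$.

\medskip
\noindent{\bf Step 1: the arcs.}
For $\theta\in\mathcal I$, the solution $u^\theta$ has infinitely many zeros $0<x_1(\theta)<x_2(\theta)<\cdots$, all simple. So $x_n$ is smooth on $\mathcal I$, and the index $i=i(n)$ of the component which does not vanish at $x_n$ is independent of $\theta$. Define
$$
\gamma_n:\mathcal I\to D_{i(n)},\quad\gamma_n(\theta)=\bigl(|u_i^\theta|,|u_i^\theta|'\bigr)(x_n(\theta)),\qquad S_n(\theta)=S(\theta,x_n(\theta)).
$$
Suppose that $\gamma_n(\theta)=\gamma_m(\theta')$ in the same disk. Then $u^\theta$ and $u^{\theta'}$ agree up to signs and a translation taking $x_n(\theta)$ to $x_m(\theta')$. This forces $\theta=\theta'$ and $n=m$. So the arcs $\gamma_n$ are simple and pairwise disjoint. By \eqref{dS},
\begin{equation}\label{dSn}
dS_n=\gamma_n^*(y'\,dy).
\end{equation}

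\medskip
\noindent{\bf Step 2: their ends.}
Let $\theta\to\theta_\pm$ within $\mathcal I$. By Lemmas~\ref{start} and \ref{step}, $u^\theta$ follows $u^{\theta_\pm}$ and then an arbitrarily long initial part of a fixed infinite sequence of bumps.

Consider the first passage which has a state. The value of $I_1$ in it is continuous in $\theta$ and nonzero, so its sign is constant near $\theta_\pm$. The number of zeros before the end of this passage is constant as well, because no component vanishes there. Lemma~\ref{step} now determines the number of zeros in every later bump and passage. By Lemma~\ref{bound}, the total number of these zeros is infinite.

Fix a large $n$. Let $N_m^\pm(n)$ be the number of bumps of type $m$ which come after the initial wave $u^{\theta_\pm}$ and end before $x_n$. We have just seen that this number is independent of $\theta$ close to $\theta_\pm$. Put
$$
N^\pm(n)=(N_1^\pm(n),N_2^\pm(n)),\qquad A=(A_1,A_2),\qquad\Delta_n=(N^+(n)-N^-(n))\cdot A .
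$$

Let $i=i(n)$. Every limit point of the orbit at time $x_n$ lies on $\pm\Gamma_i$ or is the origin, since $u_j\ne0$ on $\Gamma_j$. Hence $\gamma_n(\theta)$ approaches $\partial D_i$. So $\gamma_n$ is properly embedded, and by the Jordan curve theorem it divides $D_i$ into two components.

For $z\in\partial D_i$, let $s(z)\in[0,A_i)$ be the action of $\Gamma_i$ from $x=-\infty$ to the point $z$, with $s(0)=0$. During a passage, $|u'|$ is bounded by $C$ times a sum of exponentials decaying away from the two ends. So the action of $u^\theta$ converges to that of the limiting broken orbit. Along any sequence $\theta\to\theta_\pm$ for which $\gamma_n(\theta)\to z_\pm$, we therefore have
\begin{equation}\label{Slim}
S_n(\theta)\to J(u^{\theta_\pm})+N^\pm(n)\cdot A+s(z_\pm)-e_\pm A_i,\qquad e_\pm\in\{0,1\}.
\end{equation}
The last term occurs when $z_\pm$ lies in the part of $\Gamma_i$ which has already re-entered $B$.

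\medskip
\noindent{\bf Step 3: the areas.}
Let $G_n$ be the component of $D_i\setminus\gamma_n$ of smaller area, chosen arbitrarily if the areas are equal. We claim that, for large $n$,
\begin{equation}\label{area}
|G_n|=\pm\bigl(\Delta_n+J(u^{\theta_+})-J(u^{\theta_-})+m_nA_{i(n)}\bigr),\qquad m_n\in\Z,\quad|m_n|\le3 .
\end{equation}
Exhaust $D_i$ by the disks $D^h=\{y>0:\ (y')^2-\mu_i^2y^2+\frac{a_i}2y^4<-h\}$, $h\to0^+$. Fix $\theta_0\in\mathcal I$, and let $(\theta_-^h,\theta_+^h)$ be the component of $\gamma_n^{-1}(D^h)$ containing $\theta_0$. Then $\theta_\pm^h\to\theta_\pm$. The image of this interval is a cross-cut of $D^h$. Let $G^h$ be the side of it which agrees with $G_n$ near $\gamma_n(\theta_0)$.

Any point of $D_i\setminus\gamma_n$ can be joined to a point near $\gamma_n(\theta_0)$ by a path in $D_i\setminus\gamma_n$, and this path lies in $D^h$ for small $h$. So the indicator function of $G^h$ converges almost everywhere to that of $G_n$, and $|G^h|\to|G_n|$. By Green's formula and \eqref{dSn},
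$$
\pm|G^h|=S_n(\theta_+^h)-S_n(\theta_-^h)+\int_{c^h}y'\,dy,
$$
where $c^h$ is an arc of $\partial D^h$ from $\gamma_n(\theta_+^h)$ to $\gamma_n(\theta_-^h)$. Along a subsequence these points converge to $z_+$ and $z_-$, and the integral converges to $s(z_-)-s(z_+)+mA_i$ with $m\in\Z$, $|m|\le2$. Together with \eqref{Slim}, this gives \eqref{area}. In particular, $\Delta_n$ is bounded.

\medskip
\noindent{\bf Step 4: $\Delta_n$ takes finitely many values.}
The states lie in $(-1/\mu_2,1/\mu_1)$, which we close up to a circle. When $\hat\varphi=\varphi$, the map \eqref{next} is the translation by $1/\mu_1$ on this circle. It is an irrational rotation.

Suppose first that one of the four orders $k_i^\pm$ is finite. Then $\hat\varphi\ne\varphi$ on a nonempty open arc, which every orbit of the rotation meets. So $\hat\varphi\neq\varphi$ occurs infinitely often, and each time $\hat\omega$ is one of at most four values. By Lemma~\ref{step}, the pair consisting of the state and the sign of $I_1$ is eventually periodic. The same is then true of the types of the bumps and of the numbers of zeros. Hence there are $v^\pm\in\Q^2$ with
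$$
N^\pm(n)=nv^\pm+O(1).
$$
Since $\Delta_n$ is bounded, $(v^+-v^-)\cdot A=0$. Thus $\Delta_n$ is the scalar product of $A$ with $N^+(n)-N^-(n)-n(v^+-v^-)$. This vector is bounded and has rational entries with a fixed denominator, so it takes finitely many values.

Suppose now that all four orders are infinite. Then each bump of type $1$ adds $1/\mu_1$ to the state, and each bump of type $2$ subtracts $1/\mu_2$. So $N_1^\pm(n)/\mu_1-N_2^\pm(n)/\mu_2$ is bounded. The vectors $(1/\mu_1,-1/\mu_2)$ and $A$ are linearly independent, and $\Delta_n$ is bounded. Hence the integer vector $N^+(n)-N^-(n)$ is bounded, and the claim follows again.

\medskip
\noindent{\bf Step 5: conclusion.}
By \eqref{area} and Step 4, there are infinitely many $n$ with the same $i(n)=i$ and the same area $|G_n|=a\in(0,A_i/2]$. Take two of them, $n$ and $m$. The disjoint arcs $\gamma_n,\gamma_m$ divide $D_i$ into three nonempty open regions: $R_n$ bounded by $\gamma_n$ only, $R_m$ bounded by $\gamma_m$ only, and $R$ between the arcs.

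If $G_n\ne R_n$, then $a=|R|+|R_m|$. In that case $G_m=R_m$ would give $|G_m|<a$, and $G_m\ne R_m$ would give $2a=A_i+|R|>A_i$. Both are impossible. So $G_n=R_n$, and likewise $G_m=R_m$. We have found infinitely many disjoint subsets of $D_i$ of area $a>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Let $\theta_*$ be an accumulation point of $\Theta_E$. By Fatou's lemma $u^{\theta_*}$ has action at most $E$, so $\theta_*\in\Theta_E$. Let $\theta\to\theta_*$ along a sequence in $\Theta_E\setminus\{\theta_*\}$. If some passage had a state in $\Omega$, Lemma~\ref{step} would give arbitrarily many bumps, contradicting $J\le E$.

By Lemma~\ref{start} it follows that $0<\theta_*<\pi/2$, and that infinitely many of these $u^\theta$ are on the local stable manifold at time $X$. This manifold is analytic, and $u^\theta$ depends analytically on $\theta$. So the same holds for all $\theta$ near $\theta_*$. These solutions form a curve of critical points of $J$, so $J$ is constant on it.

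The set of accumulation points of $\Theta_E$ is therefore both open and closed in $[0,\pi/2]$, and it does not contain $0$. Hence it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $0,\pi/2\in\Theta$, Proposition~\ref{between} shows that $\Theta$ is infinite. Under either additional hypothesis \eqref{F} holds, and Proposition~\ref{finite} applies. The energies are then unbounded, and by Lemma~\ref{bound} so are the numbers of zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) For the coefficients \eqref{subst} we have $\sigma_1=\sigma_2=2$. So \eqref{N} says exactly that $\mu_1/\mu_2$ is irrational, and Theorem~\ref{main2} applies.

(ii) Replacing $v$ by $-v$, we may assume $\va\ge1$. With $u_1=(u+v)/2$ and $u_2=(u-v)/2$,
$$
u_2''=-(\va-1+u_2^2+3u_1^2)u_2 .
$$
If $\va>1$, then $e=(u_2')^2+(\va-1)u_2^2$ satisfies $|e'|\le C(u_1^2+u_2^2)e$ and tends to zero at infinity. So $e\equiv0$.

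If $\va=1$, then $u_1$ decays exponentially, and $H=0$ gives $u_2^4\le4u_1^2$. Thus $u_2$ decays exponentially, and $u_2(x)=-\int_x^\infty(s-x)(u_2^2+3u_1^2)u_2\,ds$. This forces $u_2=0$ for large $x$, hence everywhere.

In both cases $u=v$ solves the scalar equation.
\end{proof}

\section{Segregated solutions on the line}

In this section $\va>0$ is small, $\Lambda=|\ln\va|$ and $c=2\sqrt2$, so that $U(x)\sim ce^{-x}$ as $x\to+\infty$. The first integral of \eqref{eq} is
$$
\mathcal H=(u')^2-u^2+\tfrac12u^4+(v')^2-v^2+\tfrac12v^4-2\va uv .
$$
We cut a solution at the tops of its bumps. This leads to \eqref{eq} on $[0,L]$ with the conditions
\begin{equation}\label{bc}
u'(0)=0,\qquad(v-v')(0)=2p,\qquad v'(L)=0,\qquad(u+u')(L)=2q .
\end{equation}
We allow $L=\infty$. In that case $q=0$, $U(L-\cdot)=0$, and the conditions at $L$ are replaced by $(u,v)\to0$. The next proposition is proved in the appendix.

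\begin{proposition}\label{gap}
There are $r_0,\delta_0>0$ with the following property. Let $t=e^{-L}$ and $\delta=\va+t+|p|+|q|\le\delta_0$. Then \eqref{eq}, \eqref{bc} has exactly one solution with $\|u-U\|_\infty+\|v-U(L-\cdot)\|_\infty\le r_0$. It depends continuously on the data, and this norm is $O(\delta)$. The numbers $\hat q=\frac12(v+v')(0)$ and, if $L<\infty$, $\hat p=\frac12(u-u')(L)$ satisfy
\begin{equation}\label{out}
\hat p,\ \hat q=ct-\frac{c\ln2}4\,\va+O(\delta^2).
\end{equation}
If $L=\infty$, then $\mathcal H=0$. If $\delta L\le\delta_0$, then
\begin{equation}\label{Hgap}
\mathcal H=-4ct\Bigl(p+q-\frac c2\,\va(L-1-\ln2)+O(\delta^2L^2)\Bigr).
\end{equation}
\end{proposition}

Let $n=2\ell$, $x_0=-\infty$, $x_{n+1}=+\infty$, $L_m=x_{m+1}-x_m$ and $t_m=e^{-L_m}$. Thus $t_0=t_n=0$. On each interval $(x_m,x_{m+1})$ take the solution of Proposition~\ref{gap} with data $p_m,q_m$, exchanging $u$ and $v$ when $m$ is even. For $m=0$, use the mirror image of the half-line problem, with datum $q_0$ and output $\hat p_0$. The pieces form a solution on $\R$ if and only if
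\begin{equation}\label{match}
p_m=\hat p_{m-1},\quad q_{m-1}=\hat q_m\quad(1\le m\le n),\qquad\mathcal H_m=0\quad(1\le m\le n-1).
\end{equation}
Indeed, the first two conditions say that the small component is $C^1$ at $x_m$. The large component has zero derivative on both sides, and its value near $\sqrt2$ is then determined by $\mathcal H$.

Inserting \eqref{out} into \eqref{Hgap}, we see that \eqref{match} leads to the balance equations
\begin{equation}\label{bal}
t_{m-1}+t_{m+1}=\frac\va2(L_m-1)+\text{error},\qquad1\le m\le n-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main3}(i)]
We divide the $2\ell$ bumps into consecutive blocks of three or four, with no two blocks of four adjacent. This is possible for every $\ell\ge2$ except $\ell=4$. For $\ell=2$, take one block of four. Otherwise write $\ell=3a+2b$ with $a\ge1$ and $b\in\{0,1,2\}$, take $2a$ blocks of three, and put $b$ blocks of four at the ends.

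Call a gap \emph{short} if it lies inside a block and \emph{long} otherwise. Introduce unknowns $z_m$ by
$$
t_m=\tfrac12\va\Lambda z_m\quad\text{(short gaps)},\qquad L_m=\Lambda z_m\quad\text{(long gaps)}.
$$
Let $z^*$ take the values $(1,1)$ in a block of three and $(\frac12,1,\frac12)$ in a block of four. For a long gap let $z_m^*=z_{m-1}^*+z_{m+1}^*$, which equals $2$ or $\frac32$. Write
$$
p_m=ct_{m-1}-\tfrac{c\ln2}4\va+\pi_m,\qquad q_m=ct_{m+1}-\tfrac{c\ln2}4\va+\chi_m,
$$
and work in the box $|z_m-z_m^*|\le\frac14$, $|\pi_m|,|\chi_m|\le\va^{3/2}$. There $\delta=O(\va\Lambda)$, and $t_m\le\va^{5/4}$ for long gaps. All error terms below are continuous in the unknowns and uniform in $m$ and $\ell$.

The first two conditions in \eqref{match} take the form $\pi_m,\chi_m=O(\va^2\Lambda^2)$. The third is \eqref{bal} with error $O(\va^{3/2})$. We rewrite it as follows.
\begin{itemize}
\item In a block of three with unknowns $z,z'$, it reads $z'=1+o(1)$ and $z=1+o(1)$.
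\item In a block of four with unknowns $z,z',z''$, the first two equations read $z'=1+o(1)$ and $z+z''=1+o(1)$. The difference of the first and the third, divided by $\va/2$, reads $\ln(z/z'')=O(\va^{1/4})$.
\item For a long gap it reads $z_m=z_{m-1}+z_{m+1}+o(1)$.
\end{itemize}
Solving these relations for the $z_m$, we put \eqref{match} in the form
$$
z_m=z_m^*+o(1),\qquad\pi_m=O(\va^2\Lambda^2),\qquad\chi_m=O(\va^2\Lambda^2).
$$
For $\va<\va_0$, with $\va_0$ independent of $\ell$, the right-hand sides map the box continuously into itself. Brouwer's theorem gives a solution. The stated estimates follow from the definition of the box and Proposition~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(ii)]
Suppose that such a sequence exists. By the equation, the convergence also holds in $C^2$. After moving each $x_m$ by $o(1)$, we may assume that it is a critical point of the large component. By uniqueness, the pieces of the solution are those of Proposition~\ref{gap}, with $p_m,q_m\to0$, and \eqref{match} holds.

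Let $\delta$ be the largest of the corresponding parameters. By \eqref{out}, $\delta\le C(\va+\max t_m)$, which is bounded by a positive power of $\va$. So \eqref{bal} holds with error $O(\delta^2\Lambda^2)$. This gives $\delta=O(\va\Lambda)$, and the error is in fact $O(\va^2\Lambda^4)$. Put $s_m=2t_m/\va$ and $M=\ln(2/\va)-1$. Then $s_0=s_8=0$, and for $1\le m\le7$,
\begin{equation}\label{s}
s_{m-1}+s_{m+1}=M-\ln s_m+O(\va^{1/2}),\qquad0<s_m\le CM .
\end{equation}
The equations $m=1,7$ give $s_2,s_6\ge M/2$. Subtracting the equation $m=1$ from $m=3$, and $m=7$ from $m=5$, we get
\begin{equation}\label{s4}
s_4=\ln(s_1/s_3)+O(\va^{1/2})=\ln(s_7/s_5)+O(\va^{1/2}).
\end{equation}
As $s_4>0$, it follows that $s_3\le s_1+o(1)$ and $s_5\le s_7+o(1)$. Hence $2(s_3+s_5)\le(s_1+s_3)+(s_5+s_7)+o(1)$. By the equations $m=2,4,6$, this means
$$
2\ln s_4\ge\ln s_2+\ln s_6-o(1).
$$
So $s_4\ge M/3$, and \eqref{s4} shows that $s_3,s_5\to0$. But the equation $m=4$ gives $s_3+s_5\ge M-\ln(CM)-o(1)\to\infty$, a contradiction.
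\end{proof}

\appendix

\section{Expansions}

\begin{proof}[Proof of Lemma~\ref{coef}(a), (b)]
Rescale $x$ so that $\mu_i=1$, and write $\kappa=\kappa_i$, $\sigma=\sigma_i$. The equation for $u_j$ linearized along $\Gamma_i$ is
$$
w''=\bigl(\kappa^2-\sigma(\sigma+1)\sech^2x\bigr)w .
$$
It has the solutions
$$
W_\pm(x)=e^{\pm\kappa x}\,{}_2F_1\Bigl(-\sigma,\sigma+1;1\pm\kappa;\frac{1+\tanh x}2\Bigr),
$$
which near $-\infty$ equal $e^{\pm\kappa x}$ times a power series in $e^{2x}$.

By Proposition~\ref{nf}, near $-\infty$ the solution $w_\pm$ equals $e^{\pm\kappa x}$ times a smooth positive function of $e^x$. Since $2\kappa\notin\Z$, a comparison of the asymptotic expansions shows that $w_\pm$ is a positive multiple of $W_\pm$. In the same way, the directions $\partial_{\xi_j}$ and $\partial_{\eta_j}$ at the entry correspond to $W_-(-x)$ and $W_+(-x)$.

Gauss's connection formula gives
$$
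W_\pm(x)=T(\pm\kappa)\,W_\mp(-x)\pm\frac{\sin\pi\sigma}{\sin\pi\kappa}\,W_\pm(-x),\qquad
T(\kappa)=\frac{\Gamma(\kappa)\Gamma(1+\kappa)}{\Gamma(\kappa-\sigma)\Gamma(1+\kappa+\sigma)},
$$
where $\Gamma(\cdot)$ is Euler's function. Up to positive factors, $\alpha_i^\pm=T(\pm\kappa)$ and $(f_i^\pm)'(0)=\pm\sin\pi\sigma/\sin\pi\kappa$. The first numbers are nonzero by \eqref{N}, and the second are nonzero if $\sigma\notin\Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{coef}(c)]
By scaling, let $\mu_i=a_1=a_2=1$, $\beta=3$ and $\mu_j=\kappa\notin\Q$. Consider the orbits on the unstable manifold for which $\xi_i$ and $\xi_j$ are fixed positive multiples of $e^x$ and $\zeta e^{\kappa x}$. Expand them in the parameter $\zeta$:
$$
u_i=y_0+\zeta^2y_2+O(\zeta^4),\qquad u_j=\zeta z_1+\zeta^3z_3+O(\zeta^5).
$$
We may take $y_0=\sqrt2\sech x$. Then
\begin{gather*}
z_1''=(\kappa^2-3y_0^2)z_1,\qquad y_2''=(1-3y_0^2)y_2-3y_0z_1^2,\\
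z_3''=(\kappa^2-3y_0^2)z_3-z_1^3-6y_0y_2z_1 .
\end{gather*}
By Proposition~\ref{nf}, near $-\infty$ the coefficient of $\zeta^n$ is $e^{n\kappa x}$ times a smooth function of $e^x$. As $\kappa$ is irrational, this determines $z_1$ up to a factor, and then $y_2$. With $\tau=\tanh x$ and a suitable normalization of $\zeta$, substitution shows that $z_1=e^{\kappa x}P(\tau)$ and $y_2=e^{2\kappa x}y_0Q(\tau)$, where
$$
P=3\tau^2-3\kappa\tau+\kappa^2-1,\qquad
Q=-\frac92\tau^2+\frac{15\kappa^2+12}{4\kappa}\,\tau-\frac34(\kappa^2+2).
$$
The Wronskian $V=z_1'z_3-z_1z_3'$ vanishes at $-\infty$ and satisfies
$$
V'=e^{4\kappa x}\,\Pi(\tau),\qquad\Pi=P^4+12(1-\tau^2)QP^2 .
$$

We have $(e^{4\kappa x}\tau^n)'=e^{4\kappa x}(4\kappa\tau^n+n\tau^{n-1}-n\tau^{n+1})$. Modulo such derivatives, $e^{4\kappa x}\tau^n$ therefore equals $c_ne^{4\kappa x}\tau$, where
$$
c_0=0,\qquad c_1=1,\qquad c_{n+1}=c_{n-1}+\frac{4\kappa}n\,c_n .
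$$
Replacing $\tau^n$ by $c_n$ in the polynomial $\Pi$, which has degree eight, we obtain the number
$$
\varrho=\frac{72}5\,\kappa(\kappa^2-1)^2(\kappa^2-4)\ne0 .
$$
Thus, for some polynomial $\tilde\Pi$,
$$
V=e^{4\kappa x}\tilde\Pi(\tau)+\varrho\int_{-\infty}^xe^{4\kappa s}\tanh s\,ds .
$$
Expand $\tanh s$ in exponentials on each half-line. It follows that, as $x\to+\infty$, $V$ is a series in $e^{(4\kappa-2m)x}$, $m\ge0$, plus the constant
\begin{equation}\label{const}
-2\varrho\sum_{m\in\Z}\frac{(-1)^m}{4\kappa+2m}=-\frac{\pi\varrho}{\sin2\pi\kappa}\ne0 .
\end{equation}

Suppose now that $k_i^+\ge5$, and let $X(\zeta)$ be the time at which the orbit re-enters $B$. For each fixed large $x$, up to errors $O(\zeta^5)$, we then have
$$
\xi_i=\eta_j=0,\qquad\eta_i=be^{-(x-X(\zeta))},\qquad\xi_j=\bar\xi(\zeta)\,e^{\kappa(x-X(\zeta))},
$$
with $X$ and $\bar\xi$ smooth and $\bar\xi(0)=0$. Since $u_j$ vanishes when $\xi_j=\eta_j=0$, both $z_1$ and $z_3$ are finite sums of terms $e^{n\kappa x}h(e^{-x})$ with $n\ge1$ and $h$ smooth. So the asymptotic expansion of $V$ at $+\infty$ contains only exponents $n\kappa-m$ with integers $n\ge2$, $m\ge0$. None of them is zero, which contradicts \eqref{const}.
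\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $L<\infty$, and write $\tilde U=U(L-\cdot)$, $u=U+\phi$, $v=\tilde U+\psi$. Then
$$
-\phi''+\phi-3U^2\phi=3U\phi^2+\phi^3-\va v,\qquad\phi'(0)=0,\qquad(\phi+\phi')(L)=2q+O(t^3),
$$
and $\psi$ solves the mirror image of this problem. The homogeneous equation has the decaying solution $U'$ and an even solution growing like $e^x$. For large $L$, the Green's function built from them and its $x$-derivative are bounded by $Ce^{-|x-y|}$. The boundary datum contributes $O(\delta e^{x-L})$. The contraction principle in $L^\infty$ now gives existence, uniqueness, continuous dependence and $\|\phi\|_{C^1}+\|\psi\|_{C^1}=O(\delta)$. For $L=\infty$ the same argument applies in the space of continuous functions vanishing at infinity.

Since $\psi''-\psi=\va u-(v^3-\tilde U^3)$ and $\psi'(L)=0$,
$$
(\psi+\psi')(0)=t\psi(L)+\int_0^Le^{-x}(v^3-\tilde U^3-\va u)\,dx=-\va\int_0^\infty e^{-x}U\,dx+O(\delta^2).
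$$
Here we used $|v^3-\tilde U^3|\le C(\delta e^{2(x-L)}+\delta^3)$. The last integral equals $\frac c2\ln2$, and $(\tilde U+\tilde U')(0)=2ct+O(t^3)$. This proves \eqref{out} for $\hat q$, and the case of $\hat p$ is symmetric.

Now let $\delta L\le\delta_0$ and $\rho(x)=e^{-x}+e^{x-L}$. Since $\int_0^Le^{-|x-y|}\rho(y)\,dy\le CL\rho(x)$, the integral equations for $\phi,\psi$ give
\begin{equation}\label{wt}
|\phi|+|\phi'|+|\psi|+|\psi'|\le C\delta L\rho .
\end{equation}
We evaluate $\mathcal H$ at $x=L/2$, where $\rho=2\sqrt t$. With $Y=U'\phi'-U''\phi$, we have at this point
$$
(u')^2-u^2+\tfrac12u^4=2Y+O(t\delta^2L^2),\qquad2\va uv=2c^2\va t+O(t\delta^2L).
$$
Moreover, $Y'=U'(\va v-3U\phi^2-\phi^3)$ and $Y(L)=-2ctq+O(t^3)$. On $[L/2,L]$ we have $|U'|\rho\le Ct$. Using this, \eqref{wt} and $\phi=O(\delta)$, we find
\begin{align*}
Y(L/2)&=-2ctq-\va\int_{L/2}^LU'(x)U(L-x)\,dx+O(t\delta^2L^2)\\
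&=-2ctq+c\va t\int_0^{L/2}e^sU(s)\,ds+O(t\delta^2L^2)\\
&=ct\Bigl(-2q+\frac c2\,\va(L-\ln2)+O(\delta^2L^2)\Bigr).
\end{align*}
The terms in $v$ give the same expression with $p$ in place of $q$. Adding the three contributions yields \eqref{Hgap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} N. Akhmediev and A. Ankiewicz, Novel soliton states and bifurcation phenomena in nonlinear fiber couplers, Phys. Rev. Lett. 70 (1993), 2395--2398.

\bibitem{AC} A. Ambrosetti and E. Colorado, Standing waves of some coupled nonlinear Schr\"odinger equations, J. London Math. Soc. 75 (2007), 67--82.

\bibitem{ACR} A. Ambrosetti, E. Colorado and D. Ruiz, Multi-bump solitons to linearly coupled systems of nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 30 (2007), 85--112.

\bibitem{ACZ} A. Ambrosetti and V. Coti Zelati, Multiple homoclinic orbits for a class of conservative systems, Rend. Sem. Mat. Univ. Padova 89 (1993), 177--194.

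\bibitem{BLT} S. Bakrani, J. S. W. Lamb and D. Turaev, Invariant manifolds of homoclinic orbits and the dynamical consequences of a super-homoclinic: a case study in $\R^4$ with $\Z_2$-symmetry and integral of motion, J. Differential Equations 327 (2022), 1--63.

\bibitem{BLW} A. Banyaga, R. de la Llave and C. E. Wayne, Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem, J. Geom. Anal. 6 (1996), 613--649.

\bibitem{BK} G. R. Belitskii and A. Ya. Kopanskii, Sternberg theorem for equivariant Hamiltonian vector fields, Nonlinear Anal. 47 (2001), 4491--4499.

\bibitem{BB} M. Berti and P. Bolle, Variational construction of homoclinics and chaos in presence of a saddle-saddle equilibrium, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 331--377.

\bibitem{CY} A. R. Champneys and J. Yang, A scalar nonlocal bifurcation of solitary waves for coupled nonlinear Schr\"odinger systems, Nonlinearity 15 (2002), 2165--2192.

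\bibitem{FGL} R. L. Frank, D. Gontier and M. Lewin, The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb--Thirring inequalities, Comm. Math. Phys. 384 (2021), 1783--1828.

\bibitem{GLW} Y. Guo, Y. Luo and J. Wei, Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\R$, arXiv:2606.16544.

\bibitem{LP} C.-S. Lin and S. Peng, Segregated vector solutions for linearly coupled nonlinear Schr\"odinger systems, arXiv:1310.1718.

\bibitem{MMP} R. S. MacKay, J. D. Meiss and I. C. Percival, Transport in Hamiltonian systems, Phys. D 13 (1984), 55--81.

\bibitem{O} F. Oliveira, On the generic existence of homoclinic points, Ergodic Theory Dynam. Systems 7 (1987), 567--595.

\bibitem{R} M. Rouleux, Integrability, hyperbolic flows and the Birkhoff normal form, arXiv:math/0207026; published in expanded form in Canad. J. Math. 56 (2004), 1034--1067.

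\bibitem{T} D. Turaev, Multi-pulse homoclinic loops in systems with a smooth first integral, in: Ergodic Theory, Analysis, and Efficient Simulation of Dynamical Systems, Springer, 2001, 691--716.

\bibitem{Y1} J. Yang, Classification of the solitary waves in coupled nonlinear Schr\"odinger equations, Phys. D 108 (1997), 92--112.

\bibitem{Y2} J. Yang, Multiple permanent-wave trains in nonlinear systems, Stud. Appl. Math. 100 (1998), 127--152.

\end{thebibliography}

\end{document}
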